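\documentclass[11pt,fleqn]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{The first Robin eigenvalue of the $p$-Laplacian in the Dirichlet limit: arbitrary domains and second-order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

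\begin{document}
\maketitle
\begin{abstract}
\textbf{Abstract.} Let $\Omega$ be any bounded domain of $\R^N$, $N\ge2$, and let $1<p<+\infty$. We prove that the gap between the first Dirichlet and Robin eigenvalues of the $p$-Laplacian, multiplied by $\beta^{1/(p-1)}$, has a limit in $[0,+\infty]$ as $\beta\to+\infty$, and we compute it. The first-order expansion known for $C^{1,1}$ domains follows for all Lipschitz domains, with a remainder that cannot be improved even among $C^1$ domains. For $C^{1,\alpha}$ domains we determine the second-order coefficient, which is finite whenever $\alpha>1/2$.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Fix $N\ge2$ and $1<p<+\infty$, and let $\Omega\subset\R^N$ be open, bounded and connected. We assume nothing on $\de\Omega$ unless we say so. For $\beta>0$, the first Robin eigenvalue of the $p$-Laplacian is
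\begin{equation}\label{robin}
\lambda_p(\beta,\Omega)=\inf_{v\in\V\setminus\{0\}}\frac{\displaystyle\int_\Omega|\nabla v|^p\,dx+\beta\int_{\de\Omega}|v|^p\,d\Ha}{\displaystyle\int_\Omega|v|^p\,dx},
\end{equation}
where
\[
\V=\Big\{v\in W^{1,p}(\Omega)\cap C(\overline\Omega):\ \int_{\de\Omega}|v|^p\,d\Ha<+\infty\Big\}.
\]
This is the customary way of posing Robin problems on arbitrary domains (see \cite{Daners,DD}). If $\de\Omega$ is Lipschitz, then $\V$ is dense in $W^{1,p}(\Omega)$ and \eqref{robin} is the usual minimum over $W^{1,p}(\Omega)$. We denote by $\lambda_p^D(\Omega)$ the first Dirichlet eigenvalue and by $u_\infty\in W_0^{1,p}(\Omega)$ its positive normalized eigenfunction:
\[
-\Delta_pu_\infty=\lambda_p^D(\Omega)\,u_\infty^{p-1}\quad\text{in }\Omega,\qquad \|u_\infty\|_{L^p(\Omega)}=1.
\]
Our subject is the size of the gap $\lambda_p^D(\Omega)-\lambda_p(\beta,\Omega)$ as $\beta\to+\infty$.

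For $p=2$, the first-order term was found by Filinovskiy \cite{Fil} in $C^3$ domains, and a second-order expansion in $C^\infty$ domains is proved in \cite{BBBT}. Ognibene \cite{Ogn} obtained the first-order expansion of all the eigenvalues in Lipschitz domains, with remainder $O(\beta^{-4/3})$ in $C^{1,1}$ domains and $O(\beta^{-2})$ in $C^{2,1}$ domains. He also asked what happens when $\Omega$ is so rough that the normal derivatives of the Dirichlet eigenfunctions are not square integrable \cite[Section 1.3]{Ogn}.

For general $p$, Buttazzo and Ognibene \cite{BO} expanded the Robin energy with a fixed source term in Lipschitz domains, assuming a suitable integrability of the normal derivative of the Dirichlet solution. The eigenvalue problem, which is not convex, was treated by Barbato, Della Pietra and Masiello \cite[Theorem 1.1]{BDM}. They proved that, if $\de\Omega$ is of class $C^{1,1}$, then
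\begin{equation}\label{first}
\lambda_p(\beta,\Omega)=\lambda_p^D(\Omega)-\frac{p-1}{\beta^{\frac1{p-1}}}\int_{\de\Omega}|\nabla u_\infty|^p\,d\Ha+o\big(\beta^{-\frac1{p-1}}\big).
\end{equation}
Their argument uses second derivatives of $u_\infty$ near $\de\Omega$, and $C^1(\overline\Omega)$ compactness for an auxiliary Dirichlet problem.

Here we remove all assumptions on the boundary, and we compute the next term of \eqref{first}. In an arbitrary domain, the role of $|\nabla u_\infty|^{p-1}\,d\Ha$ is played by the flux of $u_\infty$. This is the finite nonnegative measure $\mu$ on $\de\Omega$ such that, if $u_\infty$ is extended by zero,
\[
\Delta_pu_\infty+\lambda_p^D(\Omega)\,u_\infty^{p-1}=\mu\quad\text{in }\R^N
\]
(see Lemma \ref{flux}). Let $\Gamma$ be the set of points of $\de\Omega$ having a relative neighborhood of finite $\Ha$ measure; thus $\Gamma=\de\Omega$ if $\Ha(\de\Omega)<+\infty$. With $p'=p/(p-1)$, we set
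\[
K_1(\Omega)=\begin{cases}
\displaystyle(p-1)\int_\Gamma g^{p'}\,d\Ha&\text{if $\mu=g\,\Ha$ on $\Gamma$ for some function $g$},\\[2ex]
+\infty&\text{otherwise}.
\end{cases}
\]
We also need the quantity
\begin{multline*}
T_\beta=\sup_{v\in\V}\Big\{p\lambda_p^D(\Omega)\int_\Omega u_\infty^{p-1}v\,dx-\int_\Omega|\nabla v|^p\,dx-\beta\int_{\de\Omega}|v|^p\,d\Ha\Big\}\\-(p-1)\lambda_p^D(\Omega).
\end{multline*}
It is $p$ times the difference between the Dirichlet and Robin energies with the fixed source $\lambda_p^D(\Omega)u_\infty^{p-1}$. For $p=2$ it is the torsional rigidity introduced in \cite{Ogn}. Our main result reads as follows.

\begin{thm}\label{thm:general}
Let $\Omega\subset\R^N$ be any open, bounded, connected set. Then
\begin{equation}\label{limit}
\lim_{\beta\to+\infty}\beta^{\frac1{p-1}}\big(\lambda_p^D(\Omega)-\lambda_p(\beta,\Omega)\big)=K_1(\Omega)\in[0,+\infty].
\end{equation}
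Moreover, $\lambda_p(\beta,\Omega)\to\lambda_p^D(\Omega)$ if and only if $T_\beta\to0$, and in this case
\begin{equation}\label{equiv}
\lambda_p^D(\Omega)-\lambda_p(\beta,\Omega)=(1+o(1))\,T_\beta\qquad\text{as }\beta\to+\infty.
\end{equation}
\end{thm}

Hence the gap is $O(\beta^{-1/(p-1)})$ exactly when the flux has a density in $L^{p'}(\Gamma)$. When it has not, \eqref{equiv} reduces the rate to a convex problem; see Remark \ref{rem:slit} for an example. This answers the question of \cite{Ogn} for the first eigenvalue, and for every $p$. We do not consider higher eigenvalues.

In Lipschitz domains the coefficient is always finite and has the expected form.

\begin{thm}\label{thm:lip}
Let $\Omega\subset\R^N$ be an open, bounded, connected set with Lipschitz boundary. Then $\nabla u_\infty$ has a nontangential limit at $\Ha$-a.e.\ point of $\de\Omega$, this limit belongs to $L^p(\de\Omega;\R^N)$, and \eqref{first} holds.

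The remainder is optimal: for every $\omega:(0,1]\to(0,+\infty)$ with $\omega(0^+)=0$, there is a domain of class $C^1$ for which it is not $O\big(\beta^{-\frac1{p-1}}\omega(\beta^{-\frac1{p-1}})\big)$.
\end{thm}

Slightly more regularity gives a second term. For $w\in H^1(\Omega)$, let
\begin{multline*}
Q(w)=\frac p2\int_\Omega|\nabla u_\infty|^{p-2}\Big(|\nabla w|^2+(p-2)\frac{(\nabla u_\infty\cdot\nabla w)^2}{|\nabla u_\infty|^2}\Big)dx\\-\frac{p(p-1)}2\lambda_p^D(\Omega)\int_\Omega u_\infty^{p-2}w^2\,dx,
\end{multline*}
which may equal $+\infty$ if $p<2$. With the convention $\inf\emptyset=+\infty$, we define
\[
K_2(\Omega)=\inf\Big\{Q(w)+pK_1(\Omega)\int_\Omega u_\infty^{p-1}w\,dx:\ w\in H^1(\Omega),\ w=|\nabla u_\infty|\text{ on }\de\Omega\Big\}.
\]

\begin{thm}\label{thm:second}
Let $\Omega\subset\R^N$ be an open, bounded, connected set with $C^{1,\alpha}$ boundary, $0<\alpha\le1$. Then
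\begin{equation}\label{secondlimit}
\lim_{\beta\to+\infty}\beta^{\frac2{p-1}}\Big(\lambda_p(\beta,\Omega)-\lambda_p^D(\Omega)+K_1(\Omega)\beta^{-\frac1{p-1}}\Big)=K_2(\Omega)\in(-\infty,+\infty],
\end{equation}
and $K_2(\Omega)$ is finite if and only if $|\nabla u_\infty|\in H^{1/2}(\de\Omega)$. This is the case if $\alpha>1/2$, in particular for $C^{1,1}$ domains, and then
\[
\lambda_p(\beta,\Omega)=\lambda_p^D(\Omega)-\frac{p-1}{\beta^{\frac1{p-1}}}\int_{\de\Omega}|\nabla u_\infty|^p\,d\Ha+\frac{K_2(\Omega)}{\beta^{\frac2{p-1}}}+o\big(\beta^{-\frac2{p-1}}\big).
\]
The remainder in \eqref{first} is $O\big(\beta^{-\frac{1+2\alpha}{p-1}}\big)$ if $\alpha<1/2$, and $O\big(\beta^{-\frac2{p-1}}\log\beta\big)$ if $\alpha=1/2$.
\end{thm}

Theorem \ref{thm:general} follows from an upper and a lower bound for $\lambda_p(\beta,\Omega)$. The upper bound, Proposition \ref{prop:upper}, is elementary. For the lower bound, Proposition \ref{prop:lower}, we truncate Picone's identity \cite{AH} at a level $k>1$ of the quotient $v/u_\infty$. The truncation makes the flux appear linearly. Its error lives on the set $\{v>ku_\infty\}$, which is small when $v$ is almost optimal, and can be absorbed by means of an inequality of Maz'ya valid in every open set. Theorem \ref{thm:second} rests on the linearization at $u_\infty$ in a weighted space, of the kind studied in \cite{Takac,FT}.

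Section \ref{sec:prel} introduces the flux and computes the asymptotics of $T_\beta$. Theorems \ref{thm:general}, \ref{thm:lip} and \ref{thm:second} are proved in Sections \ref{sec:general}, \ref{sec:lip} and \ref{sec:second}, respectively. Appendix \ref{app} contains the algebraic inequalities used along the way.

\section{Some properties of the first Dirichlet eigenfunction}\label{sec:prel}

We use the abbreviations
\begin{gather*}
\gamma=\frac1{p-1},\qquad\eps=\beta^{-\gamma},\qquad\lambda=\lambda_p^D(\Omega),\qquad\lambda_\beta=\lambda_p(\beta,\Omega),\\
u=u_\infty,\qquad\sigma=|\nabla u|^{p-2}\nabla u,\qquad d=\dist(\cdot,\de\Omega),
\end{gather*}
so that $\beta\eps^p=\eps$. We omit $dx$ and $d\Ha$ from the integrals, and $\E_\beta(v)$ denotes the numerator in \eqref{robin}. The function $u$ is unique, bounded, positive and of class $C^1$ in $\Omega$ (see \cite{Lindqvist,DiB}). For vectors or scalars $a,b$ we write
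\[
D(a,b)=|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)\ge0.
\]
The properties of $D$, and the exponent $\kappa\in(1,p]$ that appears below, come from Lemma \ref{alg}.

If $v\in\V$ and $\varphi\in W_0^{1,p}(\Omega)$, then $v+\varphi$ is the limit in $W^{1,p}(\Omega)$ of functions $v+\varphi_n\in\V$ with $\varphi_n\in C_c^\infty(\Omega)$. We can therefore use $v+\varphi$ as a competitor in all our variational problems, assigning to it the boundary values of $v$. Recall also that a function $\varphi\in W^{1,p}(\Omega)$ with $|\varphi|\le Cu$ belongs to $W_0^{1,p}(\Omega)$.

Maz'ya's inequality (see \cite{Mazya}, and also \cite{Daners,DD}) states that in every bounded open set
\[
\|\psi\|_{L^{N/(N-1)}(\Omega)}\le C_N\Big(\int_\Omega|\nabla\psi|+\int_{\de\Omega}|\psi|\Big)\qquad\text{for }\psi\in W^{1,1}(\Omega)\cap C(\overline\Omega).
\]
Taking $\psi=|v|^p$ and using the H\"older and Young inequalities, we get
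\begin{equation}\label{mazya}
\|v\|^p_{L^{pN/(N-1)}(\Omega)}\le C\Big(\int_\Omega|\nabla v|^p+\int_{\de\Omega}|v|^p\Big)\qquad\text{for }v\in\V+W_0^{1,p}(\Omega),
\end{equation}
with $C=C(N,p,|\Omega|)$. In particular $0<\lambda_\beta\le\lambda$.

The linear functional
\[
L(\psi)=\lambda\int_\Omega u^{p-1}\psi-\int_\Omega\sigma\cdot\nabla\psi
\]
is continuous on $W^{1,p}(\Omega)$ and vanishes on $W_0^{1,p}(\Omega)$. It is represented by the flux.

\begin{lem}\label{flux}
There is a finite nonnegative measure $\mu$ on $\de\Omega$ such that $L(\psi)=\int_{\de\Omega}\psi\,d\mu$ for every $\psi\in W^{1,p}(\Omega)\cap C(\overline\Omega)$.
\end{lem}

\begin{proof}
Let $\mu_s=s^{-1}|\nabla u|^p\mathbf 1_{\{u<s\}}\,dx$. Testing the equation of $u$ with $\psi\min\{u/s,1\}$ gives
\[
\int_\Omega\psi\,d\mu_s=\int_\Omega\min\{u/s,1\}\big(\lambda u^{p-1}\psi-\sigma\cdot\nabla\psi\big)\longrightarrow L(\psi)\qquad\text{as }s\to0^+.
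\]
The choice $\psi=1$ shows that the masses of $\mu_s$ are bounded. Each compact subset of $\Omega$ is $\mu_s$-negligible for small $s$. Hence any weak$^*$ limit $\mu$ of $\mu_s$ in $\overline\Omega$ has the required properties.
\end{proof}

For $w\in\V+W_0^{1,p}(\Omega)$ we set
\[
S_\beta(w)=\int_\Omega D(\nabla u+\nabla w,\nabla u)+\beta\int_{\de\Omega}|w|^p.
\]
By Lemma \ref{alg}(ii),
\begin{equation}\label{scaling}
S_\beta(\theta w)\le\theta^\kappa S_\beta(w)\qquad\text{for }0\le\theta\le1.
\end{equation}
Writing $v=u+w$ in the definition of $T_\beta$, we find
\begin{equation}\label{T}
T_\beta=\sup_w\big\{pL(w)-S_\beta(w)\big\}\ge0,
\end{equation}
where $w$ ranges over $\V$ or, equivalently, over $\V+W_0^{1,p}(\Omega)$. The next lemma adapts the computation of \cite[Section 3]{BO} to arbitrary domains.

\begin{lem}\label{lem:T}
We have
\begin{equation}\label{dual}
\lim_{\beta\to+\infty}\frac{T_\beta}\eps=\sup_{w\in\V}\Big\{pL(w)-\int_{\de\Omega}|w|^p\Big\}=K_1(\Omega).
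\end{equation}
\end{lem}

\begin{proof}
Replacing $w$ by $\eps w$ in \eqref{T},
\[
\frac{T_\beta}\eps=\sup_{w\in\V}\Big\{pL(w)-\int_{\de\Omega}|w|^p-\frac1\eps\int_\Omega D(\nabla u+\eps\nabla w,\nabla u)\Big\}.
\]
The last integral is nonnegative, and it is $O(\eps^\kappa)$ for fixed $w$. This proves the first equality.

Let $K$ be the supremum in \eqref{dual}. By continuity, every $w\in\V$ vanishes on $\de\Omega\setminus\Gamma$. Hence $K\le K_1(\Omega)$ by Young's inequality. Conversely, if $K<+\infty$, optimizing over the multiples of $w$ gives
\[
\Big|\int_\Gamma w\,d\mu\Big|\le\Big(\frac K{p-1}\Big)^{1/p'}\|w\|_{L^p(\Gamma)}\qquad\text{for }w\in\V.
\]
Every Lipschitz function on $\de\Omega$ with compact support in $\Gamma$ extends to an element of $\V$, and $\Ha$ is a Radon measure on $\Gamma$. By density and the Riesz theorem, $\mu=g\,\Ha$ on $\Gamma$ with $(p-1)\int_\Gamma g^{p'}\le K$.
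\end{proof}

\section{The case of an arbitrary domain}\label{sec:general}

We begin with the upper bound for $\lambda_\beta$.

\begin{prop}\label{prop:upper}
For every $\beta>0$ we have $T_\beta\le(p-1)\lambda\big((\lambda/\lambda_\beta)^\gamma-1\big)$.
\end{prop}

\begin{proof}
Let $v\in\V$ and $t=\|v\|_{L^p(\Omega)}$. By H\"older's inequality and \eqref{robin},
\[
p\lambda\int_\Omega u^{p-1}v-\E_\beta(v)\le p\lambda t-\lambda_\beta t^p\le(p-1)\lambda(\lambda/\lambda_\beta)^\gamma.\qedhere
\]
\end{proof}

The lower bound needs two lemmas. For $k>1$ and $0\le v\in W^{1,p}(\Omega)$, set
\[
\tau=\min\{v/u,k\},\qquad R_k[v]=D(\nabla v,\tau\nabla u).
\]

\begin{lem}\label{picone}
For every $k>1$ and every nonnegative $v\in W^{1,p}(\Omega)$,
\begin{equation}\label{eq:picone}
\int_\Omega|\nabla v|^p-\lambda\int_\Omega v^p=\int_\Omega R_k[v]-\lambda\int_\Omega D(v,\tau u)-pk^{p-1}L(v).
\end{equation}
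Moreover, $0\le D(v,\tau u)\le v^p\,\mathbf 1_{\{v>ku\}}$.
\end{lem}

\begin{proof}
Let $H=p\tau^{p-1}v-(p-1)\tau^pu\ge0$. Then $H=u\,h(v/u)$, where $h$ is the $C^1$ function that equals $t^p$ on $[0,k]$ and is affine on $[k,+\infty)$. The chain rule gives
\[
\nabla H=p\tau^{p-1}\nabla v-(p-1)\tau^p\nabla u,
\]
so that $H\in W^{1,p}(\Omega)$ and
\[
\sigma\cdot\nabla H=|\nabla v|^p-R_k[v],\qquad u^{p-1}H=v^p-D(v,\tau u).
\]
The second identity gives $D(v,\tau u)\le v^p$, and clearly $D(v,\tau u)=0$ where $v\le ku$. Since $|H-pk^{p-1}v|\le C(p,k)u$, we have $L(H)=pk^{p-1}L(v)$, which is \eqref{eq:picone}.
\end{proof}

The next lemma absorbs the term $\int_\Omega D(v,\tau u)$. The comparison of Picone remainders in its proof is related to the energy estimates of \cite{PTT}.

\begin{lem}\label{key}
For every $k>1$ and $\delta\in(0,1)$ there is $m_0>0$ with the following property. If $v\in\V$ is nonnegative and $|\{v>\frac{1+k}2u\}|\le m_0$, then
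\begin{equation}\label{eq:key}
\lambda\int_\Omega v^p-\int_\Omega|\nabla v|^p\le pk^{p-1}L(v)-(1-\delta)\int_\Omega R_k[v]+\delta\int_{\de\Omega}v^p.
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac{1+k}2]$ and $\chi=1$ on $[k,+\infty)$. Set
\[
t=v/u,\qquad z=\chi(t)^2v.
\]
The gradient of $z$ is a combination of $\nabla u$ and $\nabla v$ with bounded coefficients, and $|z-v|\le ku$. Thus $z-v\in W_0^{1,p}(\Omega)$, and $L(z)=L(v)\ge0$.

We claim that
\begin{equation}\label{compare}
R_k[z]\le C(p,k)\,R_k[v]\qquad\text{a.e. in }\Omega.
\end{equation}
On $\{t\ge k\}$ the two remainders agree a.e. On $\{t<k\}$, put $b=t\nabla u$ and $\eta=u\nabla t$. Then
\[
R_k[v]=D(b+\eta,b),\qquad R_k[z]=D\big(\chi^2b+\chi(\chi+2t\chi')\eta,\ \chi^2b\big),
\]
and the claim follows from Lemma \ref{alg}(iii).

Applying \eqref{eq:picone} to $z$, and then \eqref{compare}, we obtain
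\[
\int_\Omega|\nabla z|^p\le\lambda\int_\Omega z^p+C\int_\Omega R_k[v].
\]
Since $z$ vanishes outside a set of measure at most $m_0$, H\"older's inequality and \eqref{mazya} yield
\[
\int_\Omega z^p\le Cm_0^{1/N}\Big(\lambda\int_\Omega z^p+\int_\Omega R_k[v]+\int_{\de\Omega}v^p\Big),
\]
with $C$ independent of $v$ and $m_0$. For $m_0$ small enough, we conclude that
\[
\lambda\int_\Omega D(v,\tau u)\le\lambda\int_{\{v>ku\}}v^p\le\lambda\int_\Omega z^p\le\delta\int_\Omega R_k[v]+\delta\int_{\de\Omega}v^p.
\]
Inserting this in \eqref{eq:picone} gives \eqref{eq:key}.
\end{proof}

\begin{prop}\label{prop:lower}
Assume that $T_\beta\to0$ as $\beta\to+\infty$, and let $M>1$. Then $\lambda_\beta\ge\lambda-MT_\beta$ for all sufficiently large $\beta$.
\end{prop}

\begin{proof}
If not, there are $\beta_n\to+\infty$ and nonnegative $v_n\in\V$ with $\|v_n\|_{L^p(\Omega)}=1$ such that
\begin{equation}\label{contra}
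\lambda-\E_{\beta_n}(v_n)>MT_{\beta_n}\ge0.
\end{equation}

\emph{Convergence of $v_n$.} The sequence is bounded in $W^{1,p}(\Omega)$ and, by \eqref{mazya}, in $L^{pN/(N-1)}(\Omega)$. By Rellich's theorem on compact subsets, a subsequence converges weakly in $W^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$ to some $v\ge0$, with $\int_\Omega v^p=1$ and $\int_\Omega|\nabla v|^p\le\lambda$.

Fix $\beta>0$ and $s\in(0,1)$. By \eqref{T} and \eqref{scaling},
\[
0\le psL(v_n)\le T_\beta+s^\kappa S_\beta(v_n)\le T_\beta+s^\kappa(C+\lambda\beta/\beta_n),
\]
with $C$ independent of $n$, $\beta$ and $s$. Letting $n\to\infty$, then $\beta\to+\infty$, and finally $s\to0$, we get $L(v)=0$. Lemma \ref{picone} now gives
\[
\int_{\{v<ku\}}D\Big(\nabla v,\frac vu\nabla u\Big)\le\int_\Omega R_k[v]\le\lambda\int_{\{v>ku\}}v^p\longrightarrow0\qquad\text{as }k\to+\infty.
\]
Thus $\nabla(v/u)=0$ a.e. Since $\Omega$ is connected, $v=u$.

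\emph{Conclusion.} Choose $k>1$ and $\theta\in(0,1)$ with $k^p/\theta\le M$, and define $\delta$ by $1-\delta=\theta^{\kappa-1}$. As $v_n\to u>0$ in measure, Lemma \ref{key} applies to $v_n$ for large $n$. The function $w_n=(v_n/k-u)^+$ differs from $v_n/k$ by an element of $W_0^{1,p}(\Omega)$. Therefore $L(w_n)=L(v_n)/k$ and
\[
k^pS_{\beta_n}(w_n)=\int_{\{v_n>ku\}}R_k[v_n]+\beta_n\int_{\de\Omega}v_n^p.
\]
For $\beta_n\ge1$, using \eqref{eq:key}, \eqref{scaling} and \eqref{T} in this order, we find
\begin{align*}
\lambda-\E_{\beta_n}(v_n)&\le k^p\big(pL(w_n)-\theta^{\kappa-1}S_{\beta_n}(w_n)\big)\\
&\le\frac{k^p}\theta\big(pL(\theta w_n)-S_{\beta_n}(\theta w_n)\big)\le MT_{\beta_n}.
\end{align*}
This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\lambda_\beta\to\lambda$, Proposition \ref{prop:upper} gives $T_\beta\le(1+o(1))(\lambda-\lambda_\beta)\to0$. If $T_\beta\to0$, Proposition \ref{prop:lower} gives $\lambda-\lambda_\beta\le(1+o(1))T_\beta\to0$. This proves the equivalence and \eqref{equiv}. In this case, \eqref{limit} follows from Lemma \ref{lem:T}.

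In the remaining case, neither of the nonincreasing functions $\lambda-\lambda_\beta$ and $T_\beta$ tends to zero. The limit in \eqref{limit} is then $+\infty$, and $K_1(\Omega)=+\infty$ by Lemma \ref{lem:T}.
\end{proof}

\begin{rem}\label{rem:slit}
The coefficient can be infinite. Let $p=N=2$, so that $\eps=1/\beta$, and let $\Omega$ be the unit disc slit along a radius. In polar coordinates,
\[
u=\sqrt{2/\pi}\;r^{-1/2}\sin(\pi r)\sin(\vartheta/2),\qquad0<\vartheta<2\pi.
\]
The density $g$ is bounded on the circle. On the slit, adding the fluxes of the two sides, $g=\sqrt{2/\pi}\,r^{-3/2}\sin(\pi r)$. Hence $A_\eps^2:=\int_{\de\Omega\setminus B_\eps}g^2=2\pi\log\beta+O(1)$.

The trace embedding of $H^1(B_1)$ into $L^4$ of a radius gives, after scaling, $\int_{\de\Omega\cap B_\eps}g|w|\le C\eps^{1/2}S_\beta(w)^{1/2}$. Thus $L(w)\le\eps^{1/2}(A_\eps+C)S_\beta(w)^{1/2}$, and $T_\beta\le\eps(A_\eps+C)^2$. The choice $w=\eps\sqrt{2\pi}\max\{r,\eps\}^{-1/2}$ in \eqref{T} gives $T_\beta\ge2\pi\eps\log\beta-C\eps$. By \eqref{equiv},
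\[
\lambda_2^D(\Omega)-\lambda_2(\beta,\Omega)=(2\pi+o(1))\frac{\log\beta}\beta.
\]
\end{rem}

\section{The case of a Lipschitz domain}\label{sec:lip}

In this section $\de\Omega$ is Lipschitz, so that $\Gamma=\de\Omega$. We denote by $\nu$ the outer normal, and we extend $u$ by zero. We first show that $K_1(\Omega)$ is finite, by a translation argument in the spirit of Savar\'e \cite{Savare}.

\begin{prop}\label{prop:finite}
We have $\mu=g\,\Ha$ with $g\in L^{p'}(\de\Omega)$.
\end{prop}

\begin{proof}
Take a cylinder in which $\Omega$ is the subgraph $\{x_N<\phi(x')\}$ of a Lipschitz function, and a smooth cutoff $0\le\chi\le1$ with compact support in the cylinder. For small $h>0$, the function $u_h(x)=u(x+h\chi(x)e_N)$ vanishes outside $\Omega$, so it belongs to $W_0^{1,p}(\Omega)$. It also satisfies
\[
\int_\Omega|\nabla u_h|^p\le(1+Ch)\int_\Omega|\nabla u|^p,\qquad\|u_h-u\|_{L^p(\Omega)}\le Ch.
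\]
By the equation of $u$,
\[
\int_\Omega D(\nabla u_h,\nabla u)=\int_\Omega|\nabla u_h|^p-\int_\Omega|\nabla u|^p-p\lambda\int_\Omega u^{p-1}(u_h-u)\le Ch.
\]
On $\{\chi=1\}\cap\{\phi(x')-h<x_N<\phi(x')\}$ we have $u_h=0$, and there the integrand on the left equals $(p-1)|\nabla u|^p$ a.e. Covering $\de\Omega$ by finitely many cylinders, we get
\[
\int_{\{d<h\}}|\nabla u|^p\le Ch.
\]
Now let $\psi\in C_c^1(\R^N)$. Since $L(\psi)=L\big(\psi(1-d/h)^+\big)$, as $h\to0$ we have
\[
|L(\psi)|\le o(1)+\frac1h\int_{\Omega\cap\{d<h\}}|\nabla u|^{p-1}|\psi|\le o(1)+C\Big(\frac1h\int_{\Omega\cap\{d<h\}}|\psi|^p\Big)^{1/p}.
\]
Hence $|\int_{\de\Omega}\psi\,d\mu|\le C\|\psi\|_{L^p(\de\Omega)}$, and the conclusion follows by duality.
\end{proof}

Next we identify $g$. For positive $p$-harmonic functions vanishing on a Lipschitz boundary, results of this type are due to Lewis and Nystr\"om \cite{LN}. We give a direct blow-up proof for $u$.

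\begin{prop}\label{prop:nt}
At $\Ha$-a.e.\ $x_0\in\de\Omega$, the gradient $\nabla u$ has the nontangential limit $-g(x_0)^\gamma\nu(x_0)$.
\end{prop}

\begin{proof}
At almost every $x_0$, the local graph of $\de\Omega$ is differentiable, and the measures $\mu^r=r^{1-N}\mu(x_0+r\,\cdot)$ converge weakly$^*$, as $r\to0$, to $g(x_0)\Ha$ restricted to $\nu^\perp$. Here $\nu=\nu(x_0)$; see \cite[Theorem 2.83]{AFP}. Fix such a point.

\emph{Blow-up limits.} Let $r_j\to0$, and let either $M_j=1$ for all $j$ or $M_j\to+\infty$. Suppose that
\[
U_j(y):=\frac{u(x_0+r_jy)}{M_jr_j}\le C(1+|y|)\qquad\text{in }\R^N.
\]
By Lemma \ref{flux},
\begin{equation}\label{blow}
\Delta_pU_j=M_j^{1-p}\mu^{r_j}-\lambda r_j^pU_j^{p-1}\qquad\text{in }\R^N.
\end{equation}
In particular, $U_j$ is a nonnegative subsolution of $-\Delta_pU=\lambda r_j^pU^{p-1}$. By Caccioppoli's inequality, a subsequence converges weakly in $W^{1,p}_{\rm loc}(\R^N)$ and strongly in $L^p_{\rm loc}(\R^N)$ to some $U\ge0$, which vanishes on $\{y\cdot\nu>0\}$. By the interior $C^{1,\alpha}$ estimates \cite{DiB}, the convergence is locally $C^1$ in $\{y\cdot\nu<0\}$, and $U$ is $p$-harmonic there.

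The odd reflection of $U$ is an entire $p$-harmonic function with at most linear growth. The same estimates, applied on large balls, show that it is affine. So $U=A\max\{-y\cdot\nu,0\}$ for some $A\ge0$. The fields $|\nabla U_j|^{p-2}\nabla U_j$ converge a.e.\ and are bounded in $L^{p'}_{\rm loc}$. We can thus pass to the limit in \eqref{blow}, obtaining
\begin{equation}\label{slope}
A^{p-1}=g(x_0)\lim_jM_j^{1-p}.
\end{equation}

\emph{Linear growth.} Let $m(r)=r^{-1}\sup_{B_r(x_0)}u$, and suppose that $m$ is unbounded. Choose $r_j\ge1/j$ with $M_j:=m(r_j)\ge\frac12\sup_{r\ge1/j}m(r)$. Then $M_j\to+\infty$, and $r_j\to0$ because $u$ is bounded. Moreover $U_j\le2(1+|y|)$ and $\sup_{B_1}U_j=1$. By \eqref{slope}, the limit $U$ is zero. This contradicts the local bound $\sup_{B_1}U_j\le C\|U_j\|_{L^p(B_2)}$ for subsolutions \cite{Trudinger}.

\emph{Conclusion.} Since $m$ is bounded, we may take $M_j=1$ along any sequence $r_j\to0$, and \eqref{slope} gives $A=g(x_0)^\gamma$. Therefore $\nabla u(x_0+ry)\to-g(x_0)^\gamma\nu$ locally uniformly in $\{y\cdot\nu<0\}$, as $r\to0$. This is the statement.
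\end{proof}

Finally, we show that the limit \eqref{limit} can be reached arbitrarily slowly. Set
\[
\mathcal R(\eps,\Omega)=K_1(\Omega)-\frac{\lambda_p^D(\Omega)-\lambda_p(\beta,\Omega)}\eps.
\]

\begin{prop}\label{prop:norate}
Let $\omega:(0,1]\to(0,+\infty)$ satisfy $\omega(0^+)=0$. There is a star-shaped $C^1$ domain $\Omega$ such that $\limsup_{\eps\to0}\mathcal R(\eps,\Omega)/\omega(\eps)=+\infty$.
\end{prop}

\begin{proof}
For $\phi\in C^1(\Sp)$, let $\Omega_\phi=\{r\xi:\xi\in\Sp,\ 0\le r<e^{\phi(\xi)}\}$. By Baire's theorem, it suffices to show that the sets
\[
F_n=\{\phi\in C^1(\Sp):\ \mathcal R(\eps,\Omega_\phi)\le n\,\omega(\eps)\text{ for all }0<\eps\le1/n\}
\]
are closed and have empty interior. Given $\phi_j$ and $\phi$, we write $\Omega_j=\Omega_{\phi_j}$ and $\Omega=\Omega_\phi$.

If $\phi_j\to\phi$ uniformly, then $\Omega_j$ lies between two dilations of $\Omega$ with ratios tending to $1$. By monotonicity, scaling and simplicity, $\lambda_p^D(\Omega_j)\to\lambda_p^D(\Omega)$, and the Dirichlet eigenfunctions converge strongly in $W^{1,p}(\R^N)$.

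\emph{Closedness.} Let $\phi_j\to\phi$ in $C^1$. The maps $x\mapsto e^{(\phi_j-\phi)(x/|x|)}x$ send $\Omega$ onto $\Omega_j$ and have bi-Lipschitz constants tending to $1$. Hence $\lambda_p(\beta,\Omega_j)\to\lambda_p(\beta,\Omega)$. In \eqref{dual} we may restrict $w$ to $C_c^1(\R^N)$, and for each such $w$ the expression in braces is continuous in $\phi$. Thus $K_1$ is lower semicontinuous, and $F_n$ is closed.

\emph{Empty interior.} Otherwise, the interior of $F_n$ contains a smooth $\phi$. For a small fixed $s>0$, it also contains the functions
\[
\phi_j(\xi)=\phi(\xi)+\frac sj\sum_{i=1}^N\sin(j\xi_i),\qquad j\ge1.
\]
Let $P_\xi$ be the orthogonal projection onto $\xi^\perp$. By the Riemann--Lebesgue lemma, $\int_{\Sp}f(\xi)e^{\mathrm ij\,l\cdot\xi}\to0$ for all $f\in L^1(\Sp)$ and $l\in\mathbb Z^N\setminus\{0\}$. Hence the area elements $e^{(N-1)\phi_j}\sqrt{1+|\nabla\phi_j|^2}$ of $\de\Omega_j$ converge weakly$^*$ in $L^\infty(\Sp)$ to
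\[
\frac{e^{(N-1)\phi}}{(2\pi)^N}\int_{[0,2\pi]^N}\sqrt{1+|\nabla\phi+sP_\xi(\cos t_1,\dots,\cos t_N)|^2}\;dt.
\]
By strict convexity and compactness, this is at least $\Theta$ times the area element of $\de\Omega$, for a constant $\Theta>1$.

Fix $\beta$. The domains $\Omega_j$ are uniformly Lipschitz, so their normalized Robin eigenfunctions have extensions $v_j$ that are bounded in $W^{1,p}(\R^N)$. Let $v$ be the weak limit of a subsequence. Then $\|v\|_{L^p(\Omega)}=1$. By compactness of the trace on $\de\Omega$ and integration along rays, $v_j(e^{\phi_j(\xi)}\xi)\to v(e^{\phi(\xi)}\xi)$ in $L^p(\Sp)$. Lower semicontinuity then gives
\begin{equation}\label{osc1}
\liminf_j\lambda_p(\beta,\Omega_j)\ge\lambda_p(\Theta\beta,\Omega).
\end{equation}

On the other hand, in a smooth domain the Pucci--Serrin identity for $C^1(\overline\Omega)$ solutions \cite{DMS} states that, for $Y\in C_c^1(\R^N;\R^N)$,
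\[
(p-1)\int_{\de\Omega}|\nabla u|^p\,Y\cdot\nu=\int_\Omega\Big(p\,\sigma\cdot(\nabla Y)\nabla u-(|\nabla u|^p-\lambda u^p)\dive Y\Big).
\]
Choose $Y$ with $|Y|\le1$ and $Y=\nu$ on $\de\Omega$. The left-hand side equals $K_1(\Omega)$ for $\Omega$, and is at most $K_1(\Omega_j)$ for $\Omega_j$. The right-hand sides converge as $j\to\infty$. Hence $\liminf_jK_1(\Omega_j)\ge K_1(\Omega)$. Together with \eqref{osc1} and $\phi_j\in F_n$, this yields
\[
n\,\omega(\eps)\ge K_1(\Omega)-\frac{\lambda_p^D(\Omega)-\lambda_p(\Theta\beta,\Omega)}\eps\qquad\text{for }0<\eps\le1/n.
\]
By Theorem \ref{thm:general}, the right-hand side tends to $(1-\Theta^{-\gamma})K_1(\Omega)$ as $\eps\to0$. This number is positive, because $\mu(\de\Omega)=L(1)>0$, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By Propositions \ref{prop:finite} and \ref{prop:nt}, $K_1(\Omega)=(p-1)\int_{\de\Omega}|\nabla u|^p<+\infty$. So \eqref{first} follows from Theorem \ref{thm:general}. Its remainder is $\eps\,\mathcal R(\eps,\Omega)$, and the last assertion is Proposition \ref{prop:norate}.
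\end{proof}

\section{The case of a \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} domain}\label{sec:second}

Let $\de\Omega$ be of class $C^{1,\alpha}$. We use the following known facts. The gradient $\nabla u$ is H\"older continuous on $\overline\Omega$ \cite{Lieberman}, and it does not vanish on $\de\Omega$, by the Hopf lemma of \cite{MS}. Thus $u$ is comparable with $d$, and the critical set $Z=\{\nabla u=0\}$ is a compact subset of $\Omega$. It has measure zero \cite{Lou}. The positive normalized Robin eigenfunctions $u_\beta$ converge to $u$ in $W^{1,p}(\Omega)$ \cite[Proposition 2.2]{BDM}. They are uniformly bounded, by Moser iteration (see the first part of the proof of \cite[Proposition 3.1]{BDM}, which needs only a Lipschitz boundary).

We write $K_i=K_i(\Omega)$, and $G$ for the restriction of $|\nabla u|$ to $\de\Omega$. We also set
\[
\rho=|\nabla u|^{p-2},\qquad c_p=\frac{p(p-1)}2,\qquad q(\eta)=\frac p2\,\rho\Big(|\eta|^2+(p-2)\frac{(\nabla u\cdot\eta)^2}{|\nabla u|^2}\Big).
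\]
Then $q(\eta)$ is comparable with $\rho|\eta|^2$, and $Q(w)=\int_\Omega q(\nabla w)-c_p\lambda\int_\Omega u^{p-2}w^2$. Since $\sigma$ is bounded, by density
\begin{equation}\label{green}
L(\psi)=\int_{\de\Omega}G^{p-1}\psi\qquad\text{for every }\psi\in W^{1,1}(\Omega).
\end{equation}
The trace inequality on translates of the local graphs of $\de\Omega$ gives, for small $h$,
\begin{equation}\label{strip}
\int_{\Omega\cap\{d<h\}}u^{p-2}|\psi|\le Ch^{p-1}\|\psi\|_{W^{1,1}(\Omega)}.
\end{equation}
In particular, $\int_\Omega u^{p-2}w^2\le C\|w\|_{H^1(\Omega)}^2$.

The starting point is an exact identity. For $w\in W^{1,p}(\Omega)$ and $v=u+\eps w$, formula \eqref{green} and the equality $K_1=(p-1)\int_{\de\Omega}G^p$ give
\begin{equation}\label{exact}
\E_\beta(v)-\lambda\int_\Omega|v|^p=-K_1\eps+F_\eps(w),
\end{equation}
where
\[
F_\eps(w)=\eps\int_{\de\Omega}D(w,G)+\int_\Omega D(\nabla v,\nabla u)-\lambda\int_\Omega D(v,u).
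\]
Moreover,
\begin{equation}\label{mass}
\int_\Omega|v|^p=1+p\eps\int_\Omega u^{p-1}w+\int_\Omega D(v,u).
\end{equation}
Therefore the remainder $r_\eps=\lambda_\beta-\lambda+K_1\eps$ satisfies, whenever $v\ne0$,
\begin{equation}\label{rest}
r_\eps\le\frac{F_\eps(w)+K_1\eps\big(\int_\Omega|v|^p-1\big)}{\int_\Omega|v|^p},
\end{equation}
and $r_\eps=F_\eps(w)$ if $v=u_\beta$.

\begin{prop}\label{prop:upper2}
We have $\limsup_{\eps\to0}r_\eps/\eps^2\le K_2$.
\end{prop}

\begin{proof}
Let $w\in H^1(\Omega)$ have trace $G$ and $Q(w)<+\infty$. By \eqref{mass} and \eqref{rest}, it suffices to find $w_\eps\in W^{1,p}(\Omega)$ such that $w_\eps\to w$ in $L^1(\Omega)$, $\int_\Omega D(u+\eps w_\eps,u)=O(\eps^2)$ and $\eps^{-2}F_\eps(w_\eps)\to Q(w)$.

If $p\le2$, take $w_\eps=w$. The boundary term vanishes. The other two terms converge by dominated convergence, because $D(b+\eps\eta,b)\le C\eps^2|b|^{p-2}|\eta|^2$.

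If $p>2$, then $Q$ is continuous on $H^1(\Omega)$, so by truncation we may assume that $w$ is bounded. Extend $w$ to a bounded function in $H^1(\R^N)$, and let $w_\eps$ be its mollification at scale $\eps$. Then
\[
w_\eps\to w\text{ in }H^1(\Omega),\qquad\|w_\eps-w\|_{L^2(\Omega)}\le C\eps,\qquad|w_\eps|+\eps|\nabla w_\eps|\le C.
\]
Consequently,
\[
\int_{\de\Omega}D(w_\eps,G)\le C\|w_\eps-w\|^2_{L^2(\de\Omega)}\le C\|w_\eps-w\|_{L^2(\Omega)}\|w_\eps-w\|_{H^1(\Omega)}=o(\eps).
\]
The two interior integrands, divided by $\eps^2$, are bounded by $C|\nabla w_\eps|^2$ and $Cw_\eps^2$, respectively. They converge in measure to $q(\nabla w)$ and $c_pu^{p-2}w^2$, and Vitali's theorem concludes the proof.
\end{proof}

For the lower bound we need a weighted space. Set $\|w\|_X^2=\int_\Omega(w^2+\rho|\nabla w|^2)$, and let $X$ be the completion of $\{w\in H^1(\Omega):\|w\|_X<+\infty\}$. If $p\le2$, this set is already complete. For every $p$, the form $Q$ is continuous on $X$. Since $\rho$ is bounded between two positive constants near $\de\Omega$, there is a continuous trace map from $X$ to $H^{1/2}(\de\Omega)$.

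Statements close to those of the next lemma can be found in \cite{DS,Takac,FT}. We give the proofs in the form needed here.

\begin{lem}\label{lem:X}
The following hold.
\begin{itemize}
\item[\rm(a)] $1/\rho\in L^1(\Omega)$. Hence $X$ embeds continuously in $W^{1,1}(\Omega)$.
\item[\rm(b)] $X$ embeds compactly in $L^2(\Omega)$.
\item[\rm(c)] If $\zeta\in X$ has zero trace and $Q(\zeta)\le0$, then $\zeta$ is a multiple of $u$.
\item[\rm(d)] If $\zeta\in X$ has trace $G$ and $\int_\Omega u^{p-1}\zeta=0$, then $Q(\zeta)\ge K_2$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a), (b) and (d) are immediate if $p\le2$, so for these parts we assume $p>2$.

(a) The right-hand side of the equation of $u$ is Lipschitz, and therefore $V=|\nabla u|^{p/2}\in H^1_{\rm loc}(\Omega)$ (see \cite[Theorem 1.1]{BS}). For $s>0$, let $\omega_s=(V+s)^{-2(p-2)/p}$. Then
\[
|\sigma|\,\omega_s\le|\nabla u|,\qquad|\sigma||\nabla\omega_s|\le2\,\omega_s^{1/2}|\nabla V|.
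\]
Testing the equation with $\chi^2\omega_s$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $Z$, we get
\[
\lambda\int_\Omega u^{p-1}\chi^2\omega_s\le C+2\int_\Omega\chi^2\omega_s^{1/2}|\nabla V|.
\]
By Young's inequality, $\int_\Omega\chi^2\omega_s$ is bounded independently of $s$. Now let $s\to0$.

(b) Let $\zeta_n\rightharpoonup0$ in $X$. By density we may assume $\zeta_n\in H^1(\Omega)$. By Rellich's theorem, $\zeta_n\to0$ in $L^2$ outside any neighborhood of $Z$. For small $s>0$, take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ near $Z$, and $|\nabla u|\le s$ on the support of $\chi$. On this support, $u$ has a positive lower bound independent of $s$. Testing the equation with $\chi\zeta_n^2$ gives
\[
\lambda\int_\Omega u^{p-1}\chi\zeta_n^2\le2s^{p/2}\|\zeta_n\|_X^2+\int_\Omega|\sigma||\nabla\chi|\zeta_n^2.
\]
Thus $\limsup_n\int_\Omega\zeta_n^2\le Cs^{p/2}$, and $s$ is arbitrary.

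(c) For $s>0$ and $\zeta\in H^1(\Omega)\cap X$, expanding the square gives
\[
q\Big(\nabla\zeta-\frac{\zeta\,\nabla u}{u+s}\Big)=q(\nabla\zeta)-c_p\,\sigma\cdot\nabla\frac{\zeta^2}{u+s}.
\]
By \eqref{green},
\[
\int_\Omega q\Big(\nabla\zeta-\frac{\zeta\,\nabla u}{u+s}\Big)=\int_\Omega q(\nabla\zeta)-c_p\lambda\int_\Omega\frac{u^{p-1}\zeta^2}{u+s}+\frac{c_p}s\int_{\de\Omega}G^{p-1}\zeta^2.
\]
By density, this holds for all $\zeta\in X$. If $\zeta$ has zero trace, the right-hand side tends to $Q(\zeta)$ as $s\to0$. If moreover $Q(\zeta)\le0$, Fatou's lemma gives $\nabla(\zeta/u)=0$ a.e. By (a), $\zeta/u\in W^{1,1}_{\rm loc}(\Omega)$, so it is constant.

(d) Approximate $\zeta$ in $X$ by functions of $H^1(\Omega)$. Their traces tend to $G$ in $H^{1/2}(\de\Omega)$, so they can be made equal to $G$ by corrections that tend to zero in $H^1(\Omega)$, hence in $X$. The corrected functions are admissible in the definition of $K_2$.
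\end{proof}

\begin{prop}\label{prop:lower2}
The quantity $\liminf_{\eps\to0}r_\eps/\eps^2$ is at least $K_2$, and it is not $-\infty$.
\end{prop}

\begin{proof}
Take a sequence $\eps_n\to0$ along which $r_{\eps_n}/\eps_n^2\to\ell\in[-\infty,+\infty)$; if there is none, there is nothing to prove. Let $v_n$ be the corresponding Robin eigenfunctions, and set
\[
a_n^2=\eps_n^2+\int_\Omega D(v_n,u),\qquad\zeta_n=\frac{v_n-u}{a_n},\qquad w_n=\frac{v_n-u}{\eps_n}.
\]
Then $a_n\to0$ and $a_n|\zeta_n|\le C$. We pass to subsequences without notice, and assume that $\eps_n/a_n\to\theta\in[0,1]$. By \eqref{mass}, $\int_\Omega u^{p-1}\zeta_n=O(a_n)$. Since $F_{\eps_n}(w_n)=r_{\eps_n}\le C\eps_n^2$, we have
\begin{equation}\label{apriori}
\eps_n\int_{\de\Omega}D(w_n,G)+\int_\Omega D(\nabla v_n,\nabla u)+\int_\Omega D(v_n,u)\le Ca_n^2.
\end{equation}

\emph{Traces.} Let $m=\min\{p,2\}$. Since $G$ lies between two positive constants, Lemma \ref{alg}(i) gives $|w_n-G|\le C\big(D(w_n,G)^{1/2}+D(w_n,G)^{1/m}\big)$. By \eqref{apriori},
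\[
\Big\|\zeta_n-\frac{\eps_n}{a_n}G\Big\|_{L^1(\de\Omega)}=\frac{\eps_n}{a_n}\|w_n-G\|_{L^1(\de\Omega)}\le C\big(\eps_n^{1/2}+\eps_n^{1-1/m}a_n^{2/m-1}\big)\longrightarrow0.
\]

\emph{Compactness for $p\ge2$.} By \eqref{apriori} and Lemma \ref{alg}(i), the integrals $\int_\Omega\rho|\nabla\zeta_n|^2$ and $\int_\Omega u^{p-2}\zeta_n^2$ are bounded. So $\zeta_n$ is bounded in $L^2$ on compact subsets of $\Omega$. Near $\de\Omega$, where $\rho\ge c>0$, the $L^2$ bound follows by integrating along inward segments. Hence $\zeta_n$ is bounded in $X$. By Lemma \ref{lem:X}(b), it converges to some $\zeta$ weakly in $X$, strongly in $L^2(\Omega)$, and a.e. Moreover, $a_n^{-2}D(v_n,u)\le C\zeta_n^2$.

\emph{Compactness for $p<2$.} Now \eqref{apriori} and Lemma \ref{alg}(i) show that $\zeta_n^2$ and
\[
e_n=|\nabla\zeta_n|^2(1+a_n|\nabla\zeta_n|)^{p-2}
\]
are bounded in $L^1(\Omega)$. In particular, $\zeta_n$ is bounded in $W^{1,p}(\Omega)$. We also have $|\zeta_n||\nabla\zeta_n|\le\zeta_n^2+Ce_n$. Indeed, where $a_n|\nabla\zeta_n|\le1$ this is Young's inequality, and elsewhere
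\[
|\zeta_n||\nabla\zeta_n|\le Ca_n^{-2}\big(a_n|\nabla\zeta_n|\big)\le Ca_n^{-2}\big(a_n|\nabla\zeta_n|\big)^p\le Ce_n.
\]
So $\zeta_n^2$ is bounded in $W^{1,1}(\Omega)$. It follows that $\zeta_n$ converges to some $\zeta$ weakly in $W^{1,p}(\Omega)$ and a.e., and that $\zeta_n^2\to\zeta^2$ in $L^1(\Omega)$. By \eqref{strip}, also $u^{p-2}\zeta_n^2\to u^{p-2}\zeta^2$ in $L^1(\Omega)$. Moreover, $a_n^{-2}D(v_n,u)\le Cu^{p-2}\zeta_n^2$.

\emph{Passage to the limit.} In both cases, $\zeta$ has trace $\theta G$ and $\int_\Omega u^{p-1}\zeta=0$. By Vitali's theorem,
\begin{equation}\label{nontrivial}
c_p\int_\Omega u^{p-2}\zeta^2=\lim_n\frac1{a_n^2}\int_\Omega D(v_n,u)=1-\theta^2.
\end{equation}
The function $f_n(\eta)=a_n^{-2}D(\nabla u+a_n\eta,\nabla u)$ is nonnegative and convex, so
\[
f_n(\nabla\zeta_n)\ge f_n(\nabla\zeta)+f_n'(\nabla\zeta)\cdot(\nabla\zeta_n-\nabla\zeta).
\]
On the set $\{|\nabla u|>s,\ |\nabla\zeta|<1/s\}$, the functions $f_n(\nabla\zeta)$ and $f_n'(\nabla\zeta)$ converge uniformly to $q(\nabla\zeta)$ and $q'(\nabla\zeta)$, while $\nabla\zeta_n\rightharpoonup\nabla\zeta$ in $L^1$. Integrating over this set, and letting $n\to\infty$ and then $s\to0$, we get
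\[
\int_\Omega q(\nabla\zeta)\le\liminf_n\frac1{a_n^2}\int_\Omega D(\nabla v_n,\nabla u)<+\infty.
\]
Thus $\zeta\in X$ also when $p<2$. Dropping the boundary term of $F_{\eps_n}(w_n)$, we obtain
\[
Q(\zeta)\le\liminf_n\frac{\eps_n^2}{a_n^2}\cdot\frac{r_{\eps_n}}{\eps_n^2}.
\]
If $\theta=0$, then $\zeta$ has zero trace and $Q(\zeta)\le0$. Lemma \ref{lem:X}(c) and $\int_\Omega u^{p-1}\zeta=0$ force $\zeta=0$, against \eqref{nontrivial}. So $\theta>0$, and $\ell\ge Q(\zeta/\theta)>-\infty$. Finally, $Q(\zeta/\theta)\ge K_2$ by Lemma \ref{lem:X}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Propositions \ref{prop:upper2} and \ref{prop:lower2} give \eqref{secondlimit}. If $G\in H^{1/2}(\de\Omega)$, it has an $H^1$ extension that vanishes near $Z$, so $K_2<+\infty$. Otherwise no function is admissible, and $K_2=+\infty$.

For the remaining statements we may assume $\alpha<1$. For small $s$, the set $\{0<u<s\}$ has $C^{1,\alpha}$ boundary, and in it $u$ is a classical solution of
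\[
\Delta u+(p-2)\sum_{i,j}\frac{u_{x_i}u_{x_j}}{|\nabla u|^2}\,u_{x_ix_j}=-\lambda u^{p-1}|\nabla u|^{2-p}.
\]
We read this as a linear, uniformly elliptic equation whose coefficients and right-hand side are H\"older continuous up to the boundary, with locally constant boundary values. By the intermediate Schauder theory \cite{GH}, the solution of such a problem in a $C^{1,\alpha}$ domain is $C^{1,\alpha}$ up to the boundary. Hence $G\in C^{0,\alpha}(\de\Omega)$, and this space is contained in $H^{1/2}(\de\Omega)$ if $\alpha>1/2$.

Let $\alpha\le1/2$. Take a Whitney extension $W\in C^{0,\alpha}(\R^N)$ of $G$, with $|\nabla W|\le Cd^{\alpha-1}$. Mollify it at scale $\eps$, and multiply the result by a fixed cutoff equal to $1$ near $\de\Omega$ and to $0$ near $Z$. We obtain uniformly bounded functions $w_\eps$ such that
\[
|w_\eps-G|\le C\eps^\alpha\text{ on }\de\Omega,\qquad|\nabla w_\eps|\le C(d+\eps)^{\alpha-1}\text{ in }\Omega.
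\]
By \eqref{rest} and Lemma \ref{alg}(i),
\[
r_\eps\le C\eps^{1+2\alpha}+C\eps^2\int_\Omega(d+\eps)^{2\alpha-2}.
\]
The right-hand side is $O(\eps^{1+2\alpha})$ if $\alpha<1/2$, and $O(\eps^2|\log\eps|)$ if $\alpha=1/2$. Since $r_\eps\ge-C\eps^2$ by Proposition \ref{prop:lower2}, the proof is complete.
\end{proof}

\begin{rem}
The second coefficient can have either sign. In the unit ball $B$, write $u=\phi(|x|)$. Then $u_\beta$ is a multiple of $\phi(s|x|)$ and $\lambda_\beta=s^p\lambda$, where $s<1$ solves $\phi(s)+\eps s\phi'(s)=0$. The equation of $u$ gives $(p-1)\phi''(1)=-(N-1)\phi'(1)$, whence
\[
s=1-\eps+\Big(1-\frac{N-1}{2(p-1)}\Big)\eps^2+o(\eps^2).
\]
Therefore
\[
K_1(B)=p\,\lambda_p^D(B),\qquad K_2(B)=\frac{p\,(p^2-N)}{2(p-1)}\,\lambda_p^D(B).
\]
\end{rem}

\appendix
\section{Some elementary algebraic inequalities}\label{app}

Let $\Phi(s,t)=(s+t)^{p-2}t^2$ for $s,t\ge0$, with $\Phi(0,0)=0$. Part (i) of the following lemma is classical.

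\begin{lem}\label{alg}
Let $b,\eta,\tilde\eta$ be vectors of a Euclidean space.
\begin{itemize}
\item[\rm(i)] $C^{-1}\Phi(|b|,|\eta|)\le D(b+\eta,b)\le C\,\Phi(|b|,|\eta|)$, with $C=C(p)$.
\item[\rm(ii)] There is $\kappa=\kappa(p)\in(1,p]$ such that $D(b+\theta\eta,b)\le\theta^\kappa D(b+\eta,b)$ for all $\theta\in[0,1]$.
\item[\rm(iii)] If $0\le\chi\le1$ and $|\tilde\eta|\le M\chi|\eta|$, then $D(\chi^2b+\tilde\eta,\chi^2b)\le C(p,M)\,D(b+\eta,b)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The case $b=0$ is clear. Otherwise, by homogeneity and rotation, we may assume that $b$ is a fixed unit vector. The ratio $D(b+\eta,b)/\Phi(1,|\eta|)$ is continuous and positive for $\eta\ne0$, and it tends to $1$ at infinity. It stays between two positive constants near $\eta=0$, because the Hessian of $|\cdot|^p$ at $b$ is positive definite.

(ii) By (i), $D(b,a)\ge c\,D(a,b)$ for all $a,b$, with $c=c(p)>0$. The function $f(\theta)=D(b+\theta\eta,b)$ thus satisfies
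\[
\theta f'(\theta)=D(b+\theta\eta,b)+D(b,b+\theta\eta)\ge(1+c)f(\theta).
\]
So $\theta^{-1-c}f(\theta)$ is nondecreasing, and we take $\kappa=\min\{1+c,p\}$.

(iii) We may assume $M\ge1$ and $\chi>0$. The function $\Phi$ is increasing in $t$, and $\Phi(s,Mt)\le M^{\max\{p,2\}}\Phi(s,t)$. By (i), it is enough to check that
\[
\Phi(\chi^2s,\chi t)=\chi^p(\chi s+t)^{p-2}t^2\le\Phi(s,t).
\]
This is clear for $p\ge2$. For $p<2$, it follows from $\chi s+t\ge\chi(s+t)$ and $\chi^{2p-2}\le1$.
\end{proof}

\end{document}
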